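\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\Zhat}{\widehat{\BZ}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
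\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{remarks*}{Remarks}

\title[Schinzel's hypothesis for almost all systems]{Schinzel's hypothesis for almost all systems of polynomials\\ on affine spaces and affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ be large in terms of $d$ alone. We prove that, for every $k$, almost all admissible $k$-tuples of integer polynomials of degree $d$ in $n$ variables take simultaneously prime values infinitely often, and in fact on a Zariski dense set. The exceptional set is bounded with a power saving. The same holds for integral points on indefinite affine quadrics, and more generally on affine complete intersections of large rank. As an application, almost all of the everywhere locally soluble conic bundles $y^2-az^2=f_1(\xx)\cdots f_k(\xx)$ have Zariski dense rational points, however large $k$ is.
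\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prime points and the Schinzel property}
Let $\CX\subset\BA^n_\BZ$ be the scheme defined by a system $\hh=(h_1,\dots,h_s)$ of integer polynomials, where $s=0$ is allowed. Suppose that its generic fibre $X$ is smooth and geometrically integral of dimension $n-s$, and put $D:=\sum_j\deg h_j$. When $X$ is a Hardy--Littlewood variety in the sense of Borovoi--Rudnick \cite{BR}, one would like to impose conditions on its integral points at all primes at once.

For conditions of codimension at least two, such as the coprimality of two polynomial values, this is the problem of arithmetic purity. It was solved for affine quadrics in at least four variables by Cao--Huang \cite{CH} (see also \cite{CHZ}). For conditions of codimension one, the product of the local probabilities diverges to zero, and the corresponding problem is to find points at which given polynomials $f_1,\dots,f_k$ are all prime. On affine spaces this is Schinzel's hypothesis. On affine quadrics it belongs to the conjectures of Bourgain--Gamburd--Sarnak \cite[\S1]{BGS} and Nevo--Sarnak \cite[(1.3)--(1.5)]{NS}.

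Let $S$ be a finite set of primes and let $\BZ_S$ be the ring of $S$-integers. We call $\ff=(f_1,\dots,f_k)$ \emph{admissible off $S$} if, for each $p\notin S$, there is a point of $\CX(\BZ_p)$ at which all the $f_i$ are units. If $S=\varnothing$ we simply say \emph{admissible}.

\begin{question}\label{q:main}
Fix $\CX$ and a degree $d$, and let $k$ be arbitrary. Do almost all admissible $k$-tuples of polynomials of degree $d$ take simultaneously prime values on a Zariski dense subset of $\CX(\BZ)$?
\end{question}

We shall obtain a more precise conclusion. Write $g^\natural$ for the leading form of a polynomial $g$. A \emph{neighbourhood} $B=(B_\infty,(B_p)_{p\in S})$ consists of non-empty open sets $B_p\subset\CX(\BZ_p)$, and of a non-empty open cone $B_\infty\subset\BR^n$ containing a non-singular zero of the system $\hh^\natural$. For a dense open subset $U\subset X$, let
\[
N_U(\ff,B;T):=\#\left\{\xx\in\CX(\BZ)\cap U(\BQ):
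\begin{array}{l}\|\xx\|\leqslant T,\ \xx\in B_v\text{ for all }v\in S\cup\{\infty\},\\ f_1(\xx),\dots,f_k(\xx)\text{ are prime elements of }\BZ_S\end{array}\right\}.
\]
For the varieties considered below, the number of all integral points of norm at most $T$ has order $T^{n-D}$.

\begin{definition}
The tuple $\ff$ has the \emph{Schinzel property in $B$} if, for every dense open $U\subset X$ and every $\varepsilon>0$, there are arbitrarily large $T$ with
\[
N_U(\ff,B;T)\geqslant T^{n-D-\varepsilon}.
\]
We omit the mention of $B$ when $S=\varnothing$ and $B_\infty=\BR^n$.
\end{definition}

In particular, the prime points of such a tuple are Zariski dense in $X$.

\subsection{Results on the Schinzel property}
We answer Question \ref{q:main} affirmatively as soon as the number of variables is at least
\[
n_0(d):=2^d(7d+7)^6+4.
\]
We have not tried to optimise this number. What matters is that it does not depend on $k$. The \emph{height} of a tuple of polynomials is the largest absolute value of a coefficient.

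\subsubsection{Affine spaces}
Earlier work falls into three groups.

The first treats a given system. The circle method of Birch \cite{Birch} applies when $n$ is large in terms of both $d$ and $k$. See Destagnol--Sofos \cite{DS} for one polynomial, and Heath-Brown--Pierce \cite{HBP} for two quadratic forms in five variables. Arbitrarily long systems in a fixed number of variables can be handled when they have a linear structure. This is the case for the linear forms of Green--Tao--Ziegler \cite{GT,GTZ}, the patterns $x+P_i(\yy)$ of Tao--Ziegler \cite{TZ}, and the systems of binary linear forms and one quadratic form studied by Achenjang--Woo \cite{AW}.

The second group averages over the coefficients. Skorobogatov--Sofos \cite{SS} proved that $100\%$ of admissible tuples in one variable take simultaneously prime values at least once (see also \cite{BST}). In such results the variable is bounded in terms of the height, so that each tuple is only shown to have finitely many prime points. As pointed out in \cite[\S1]{SS}, for $100\%$ statements ``once'' is no longer equivalent to ``infinitely often''.

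The third group stems from the Maynard--Tao sieve \cite{Maynard}. It does produce infinitely many prime points, but only for a positive proportion of tuples (cf.\ \cite{GKKL}).

Our first theorem gives infinitely many prime points for almost all systems of any length.

\begin{theorem}\label{thm:affine}
Let $\CX=\BA^n_\BZ$, with $d\geqslant2$ and $n\geqslant n_0(d)$. For every $k\geqslant1$ there is $\delta>0$ with the following property. Among the admissible $k$-tuples of polynomials of degree at most $d$ and height at most $H$, the proportion without the Schinzel property is $O(H^{-\delta})$.
\end{theorem}

When $k>n$ the polynomials are algebraically dependent, and for larger $k$ they are even linearly dependent. The system as a whole then satisfies no non-singularity condition of Birch's type.

\subsubsection{Affine quadrics}
Let $Q$ be a non-degenerate indefinite integral quadratic form in $n$ variables, and let $m\neq0$ be an integer. On the quadric $Q(\xx)=m$, the most studied system is that of the $n$ coordinate functions; see Green \cite{Green} for eight variables and the preprint \cite{Seven} for seven. We obtain the following result for non-linear systems of any length.

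\begin{theorem}\label{thm:quadric}
Let $\CX=(Q(\xx)=m)\subset\BA^n_\BZ$, with $d\geqslant2$ and $n\geqslant n_0(d)$. Assume that $\CX(\BZ_p)\neq\varnothing$ for all $p$. Then the conclusion of Theorem \ref{thm:affine} holds for $\CX$, for every $k\geqslant1$.
\end{theorem}

\begin{remarks*}\hfill
\begin{enumerate}
\item Both results follow from Theorem \ref{thm:general}. That theorem covers complete intersections, arbitrary neighbourhoods $B$, unequal degrees, and smaller families such as homogeneous or diagonal forms.
\item As in \cite{BGS}, primes may have either sign. If all the $f_i^\natural$ are positive on $\overline{B_\infty}\smallsetminus\{0\}$, then all but finitely many prime points in $B$ give positive primes.
\item The method does not decide whether one prescribed tuple is exceptional, and it does not give the conjectured asymptotic formula.
\end{enumerate}
\end{remarks*}

\subsection{A general strategy to achieve the Schinzel property}
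Replace each $f_i$ by a large but fixed set $\CA_i$ of polynomials, which we call a \emph{block}. We look for points $\xx$ at which \emph{every} block contains a polynomial with a prime value. If there are always many such points, then the exceptional tuples cannot contain a product $\CA_1\times\dots\times\CA_k$. An argument from extremal hypergraph theory, due to Erd\H{o}s \cite{Erdos}, then shows that they are rare.

With the weights of Maynard and Tao, the expected number of primes in each block can be made as large as we please. The idea of using a second moment to spread these primes over several blocks is due to Banks--Freiberg--Maynard \cite{BFM}. For shifts of a single variable only an upper bound for prime pairs is available, and it loses a constant factor. For this reason \cite{BFM} and its refinement \cite{Merikoski} reach only a fraction of the blocks.

Our observation is that this loss disappears once the number of variables exceeds a bound independent of the number of polynomials. We need an effective equidistribution statement of the kind used in \cite{CH}, but uniformly on the fibres of any \emph{two} of the polynomials. The remaining polynomials are then sifted inside each fibre. They enter only through congruences to small moduli, and at each prime it is enough to control two of them at a time. Thus no more than four polynomials ever have to be independent. Summing over the fibres above pairs of primes gives the second moment asymptotically, and the number of primes in each block is concentrated around its mean.

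\subsection{The block sieve}
Let $\FF=(F_1,\dots,F_r)$ be a system of non-constant polynomials. For $e\geqslant1$, let $V_e(\FF)\subset\BC^n$ be the set of points at which the gradients $\nabla F_i^\natural$ with $\deg F_i=e$ are linearly dependent. We define
\[
\rk\FF:=\min_e\operatorname{codim}V_e(\FF),
\]
the empty set having infinite codimension. Passing to a subsystem does not lower the rank. For $d\geqslant2$ put
\begin{equation}\label{eq:constants}
A:=(s+6)(d+1),\qquad \sigma_0:=2^dA^{s+5}.
\end{equation}

\begin{hypothesis}\label{hyp}
The variety $X$ is geometrically integral, and the Jacobian matrix of $\hh$ has rank $s$ everywhere on $X$. The $h_j$ have degrees between $2$ and $d$. Moreover $\rk\hh\geqslant\sigma_0$ and $n\geqslant\sigma_0+s+3$.
\end{hypothesis}

A finite family of integer polynomials of degrees between $1$ and $d$ is \emph{in general position} if adjoining any four or fewer of its members to $\hh$ gives a system of rank at least $\sigma_0$. In particular its members are distinct. The following result, which involves no averaging, is the core of the paper.

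\begin{theorem}\label{thm:block}
Assume Hypothesis \ref{hyp}. For every $k\geqslant1$ there is an integer $K=K(k,n,d,s)$ with the following property. Let $B$ be a neighbourhood. Let $\CA_1,\dots,\CA_k$ be disjoint sets of $K$ polynomials each, whose union is in general position and admissible off $S$. Then some $\ff\in\CA_1\times\dots\times\CA_k$ has the Schinzel property in $B$.
\end{theorem}

\subsection{Rational points on conic bundles}
Colliot-Th\'el\`ene and Sansuc \cite{CTS} showed how prime values of polynomials yield rational points on conic bundles. Inserting the averaged results of \cite{SS,BST} into this method gives the existence of rational points in families. With infinitely many prime points at our disposal, we can prove Zariski density.

\begin{theorem}\label{thm:conic}
Let $a$ be a non-square integer, and let $d\geqslant2$, $n\geqslant n_0(d)$ and $k\geqslant1$. Order the $k$-tuples $\ff$ of integral forms of degree $d$ in $n$ variables by height. Outside a set of density zero, the following holds: if the variety
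\[
Y_\ff:\quad y^2-az^2=f_1(\xx)\cdots f_k(\xx)\neq0
\]
has points over every completion of $\BQ$, then $Y_\ff(\BQ)$ is Zariski dense.
\end{theorem}

The case $k=1$ follows from \cite[Theorem 1.1]{DS}. In Theorem \ref{thm:conic} the dimension is fixed while the degree of the discriminant is unbounded.

\subsection{Structure of the paper}
Section \ref{se:equi} establishes effective equidistribution on fibres. In Section \ref{se:almostall} we derive Theorems \ref{thm:affine} and \ref{thm:quadric} from Theorem \ref{thm:block}, whose proof occupies Section \ref{se:sieve}. Section \ref{se:conic} contains the proof of Theorem \ref{thm:conic}.

\subsection{Notation and conventions}
We write $\e(t)=\exp(2\pi it)$. For a real number $t$, the symbol $\|t\|$ is its distance to $\BZ$; for a vector it is the euclidean norm. The functions of M\"obius and Euler are $\mu$ and $\varphi$. The groups $\BZ_p$ and $\Zhat=\prod_p\BZ_p$ carry their Haar probability measures, and $\BZ_W:=\prod_{p\mid W}\BZ_p$ for a positive integer $W$. Each $\alpha\in(\BQ/\BZ)^r$ defines a character $\uu\mapsto\e(\alpha\cdot\uu)$ of $\Zhat^r$.

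In Sections \ref{se:equi} and \ref{se:sieve} all polynomials and smooth functions are fixed while $T\to\infty$, and implied constants may depend on them.

\section{Hardy--Littlewood property and equidistribution on fibres}\label{se:equi}

This section is a version of Birch's theorem which is uniform in the fibre and in a congruence condition. The arguments follow \cite{Birch}. Unequal degrees are treated from the top down, as in \cite{Schmidt,BHB}. We give the proofs because the uniformity is essential for us. We bound exponential sums in \S\ref{se:weyl}, introduce the local measures in \S\ref{se:measures}, and count points in \S\ref{se:count}.

Fix a system $\FF=(F_1,\dots,F_r)$ of integer polynomials with
\[
1\leqslant r\leqslant s+4,\qquad 1\leqslant e_i:=\deg F_i\leqslant d,\qquad \rk\FF\geqslant\sigma_0,
\]
and put $D_\FF:=\sum e_i$. By \eqref{eq:constants} we have
\begin{equation}\label{eq:Abounds}
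A>(r+1)d,\qquad A\geqslant D_\FF+1,\qquad A\geqslant 3r+6,\qquad \sigma_0\geqslant2^dA^{r+1}.
\end{equation}
Fix also a non-zero, non-negative function $\omega\in C_c^\infty(\BR^n)$.

\subsection{Exponential sums}\label{se:weyl}
We use the following estimate of Birch.

\begin{lemma}[{\cite[Lemmas 2.5, 3.3 and 4.3]{Birch}}]\label{le:birch}
Let $\Phi=(\Phi_1,\dots,\Phi_\rho)$ be integral forms of degree $e\geqslant2$ with $\rk\Phi\geqslant\sigma$, and let $0<\kappa\leqslant1$ and $\varepsilon>0$. Let $Y\geqslant1$ and $\alpha\in\BR^\rho$. Let $\mathfrak B\subset[0,Y]^n$ be a box with sides parallel to the axes, and let $G$ be a real polynomial of degree less than $e$. Then either
\[
\sum_{\yy\in\mathfrak B\cap\BZ^n}\e(\alpha\cdot\Phi(\yy)+G(\yy))\ll Y^{n-\kappa\sigma/2^{e-1}+\varepsilon},
\]
or there is a positive integer $q'\ll Y^{\rho(e-1)\kappa}$ with $\|q'\alpha_i\|\ll Y^{-e+\rho(e-1)\kappa}$ for all $i$. The implied constants depend only on $\Phi,\kappa,\varepsilon$.
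\end{lemma}

The box and the polynomial $G$ play no role here, because both disappear in the initial Weyl differencing \cite[Lemma 2.1]{Birch}.

For $L\geqslant1$, $\xi\in\BZ^n$ and $\alpha\in(\BR/\BZ)^r$, consider
\[
\Sigma(\alpha):=\sum_{\xx\equiv\xi\bmod L}\omega(\xx/T)\e(\alpha\cdot\FF(\xx)).
\]
Let $\mathfrak M(\Delta)$ be the set of $\alpha$ for which some positive integer $q\leqslant\Delta$ satisfies $\|q\alpha_i\|\leqslant\Delta T^{-e_i}$ for all $i$. Its measure is $O(\Delta^{r+1}T^{-D_\FF})$.

\begin{lemma}\label{le:minor}
Fix $0<\theta\leqslant1$. If $L\leqslant T^{\theta/A^r}$ and $\alpha\notin\mathfrak M(T^\theta)$, then $\Sigma(\alpha)\ll T^{n-A\theta}$, uniformly in $L$, $\xi$ and $\alpha$.
\end{lemma}

\begin{proof}
Suppose that $T$ is large and $|\Sigma(\alpha)|\geqslant T^{n-A\theta}$. We show that $\alpha\in\mathfrak M(T^\theta)$ by going through the distinct degrees of $\FF$ in decreasing order. On arriving at the degree $e$, we assume that we have $\vartheta\in[\theta/A^r,\theta/A]$ and a multiple $q$ of $L$ such that
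\begin{equation}\label{eq:induction}
1\leqslant q\leqslant T^\vartheta,\qquad \|q\alpha_i\|\leqslant T^{\vartheta-e_i}\quad\text{whenever }e_i>e.
\end{equation}
At the start we take $q=L$ and $\vartheta=\theta/A^r$. It suffices to find a multiple of $q$ which satisfies \eqref{eq:induction} for all $e_i\geqslant e$, with $A\vartheta$ in place of $\vartheta$, since there are at most $r$ steps.

Put $Y=T^{1-\vartheta}$, and fix a non-zero, non-negative $\chi\in C_c^\infty((0,1)^n)$. We replace $\xx$ by $\xx+q\yy$ in $\Sigma(\alpha)$ and average over $\yy$ with weight $\chi(\yy/Y)$. As $qY\leqslant T$ and $L\mid q$, we find $\xx_0\in\BZ^n$ with $\|\xx_0\|\ll T$ and
\[
\Big|\sum_{\yy}\chi(\yy/Y)\,\omega\Big(\frac{\xx_0+q\yy}{T}\Big)\e(\alpha\cdot\FF(\xx_0+q\yy))\Big|\gg Y^nT^{-A\theta}.
\]
For $e_i>e$ write $\alpha_i=b_i/q+\beta_i$ with $|\beta_i|\leqslant T^{\vartheta-e_i}/q$. The factor $\e(b_iF_i(\xx_0+q\yy)/q)$ does not depend on $\yy$. The derivatives of order $j\geqslant1$ of $\zz\mapsto\beta_iF_i(\xx_0+qY\zz)$ on $[0,1]^n$ are $O((q/T^\vartheta)^{j-1})=O(1)$. Hence
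\[
\Omega(\zz):=\chi(\zz)\,\omega\Big(\frac{\xx_0+qY\zz}{T}\Big)\e\Big(\sum_{e_i>e}\beta_iF_i(\xx_0+qY\zz)\Big)
\]
has derivatives $O(1)$ of each fixed order. For a real polynomial $G$ of degree less than $e$, we obtain
\begin{equation}\label{eq:large}
\Big|\sum_\yy\Omega(\yy/Y)\e\Big(q^e\sum_{e_i=e}\alpha_iF_i^\natural(\yy)+G(\yy)\Big)\Big|\gg Y^nT^{-A\theta}.
\end{equation}

Suppose that $e\geqslant2$. By partial summation, \eqref{eq:large} still holds with $\Omega(\yy/Y)$ replaced by the indicator function of some box in $[0,Y]^n$. Apply Lemma \ref{le:birch} with $Y^\kappa=T^\vartheta$. Its first alternative is impossible, because $\vartheta\sigma_0/2^{e-1}\geqslant2A\theta$. So there is $q'\ll T^{r(e-1)\vartheta}$ with
\[
\|q'q^e\alpha_i\|\ll T^{(e+r(e-1))\vartheta-e}\qquad(e_i=e).
\]

Suppose that $e=1$. By Poisson summation, \eqref{eq:large} forces every coefficient of the linear form $q\sum_{e_i=1}\alpha_iF_i^\natural$ to lie within $T^\vartheta/Y$ of an integer. The forms $F_i^\natural$ of degree one are linearly independent. Let $q'$ be the absolute value of a non-zero maximal minor of their coefficient matrix. Then $\|q'q\alpha_i\|\ll T^{2\vartheta-1}$ for $e_i=1$.

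In both cases $q'q^e\ll T^{(r+1)d\vartheta}$. Using \eqref{eq:induction} for the higher degrees, we get $\|q'q^e\alpha_i\|\ll T^{(r+1)d\vartheta-e_i}$ for all $e_i\geqslant e$. Since $(r+1)d<A$, the integer $q'q^e$ has the required properties for large $T$.
\end{proof}

\subsection{Local measures on the fibres}\label{se:measures}
For $\alpha\in(\BQ/\BZ)^r$ and $\gamma\in\BR^r$, put
\[
\mathfrak S_{\xi,L}(\alpha):=\int_{\xi+L\Zhat^n}\e(\alpha\cdot\FF(\xx))\,d\xx,\qquad
\mathfrak I(\gamma):=\int_{\BR^n}\omega(\zz)\e(\gamma\cdot\FF^\natural(\zz))\,d\zz.
\]
Write $|\gamma|=\max|\gamma_i|$ and $c:=1/(2A^r)$.

\begin{lemma}\label{le:decay}
If $\alpha$ has order $q$ and $L\leqslant q^c$, then $\mathfrak S_{\xi,L}(\alpha)\ll q^{-r-3}$ uniformly. Moreover $\mathfrak I(\gamma)\ll(1+|\gamma|)^{-r-3}$.
\end{lemma}

\begin{proof}
We may assume that $q$ and $|\gamma|$ are large. We use Lemma \ref{le:minor} with $\theta=1/4$, and note that $3A/4\geqslant r+3$.

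First take $T=q^3$. For $1\leqslant q'\leqslant T^{1/4}$ we have $\|q'\alpha_i\|\geqslant1/q>T^{-3/4}$ for some $i$, so $\alpha\notin\mathfrak M(T^{1/4})$. Apart from the weight $\omega$, the summand of $\Sigma(\alpha)$ has period $qL\leqslant T^{2/3}$. Poisson summation therefore gives $T^{-n}\Sigma(\alpha)=\mathfrak S_{\xi,L}(\alpha)\int\omega+O(T^{-A})$. The first bound follows.

Next take $T=|\gamma|^3$, $L=1$ and $\alpha_i=\gamma_iT^{-e_i}$, and use the system $\FF^\natural$ in place of $\FF$. For $1\leqslant q'\leqslant T^{1/4}$ we have $\|q'\alpha_i\|=q'|\gamma_i|T^{-e_i}$, so again $\alpha\notin\mathfrak M(T^{1/4})$. The derivatives of order $j$ of the summand are $O(T^{-2j/3})$. Poisson summation gives $T^{-n}\Sigma(\alpha)=\mathfrak I(\gamma)+O(T^{-A})$, whence the second bound.
\end{proof}

By Lemma \ref{le:decay}, the push-forward of $\omega(\zz)\,d\zz$ under $\FF^\natural$ has the continuous density
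\[
J_\FF(\yy):=\int_{\BR^r}\mathfrak I(\gamma)\e(-\gamma\cdot\yy)\,d\gamma,
\]
which is non-negative and compactly supported. Similarly, let $E\subset\Zhat^n$ be compact and open. The push-forward of $\mathbf 1_E\,d\xx$ under $\FF$ has an absolutely convergent Fourier series. It therefore has a continuous non-negative density on $\Zhat^r$, which we denote by $\uu\mapsto\m^\FF_\uu(E)$. Explicitly,
\[
\m^\FF_\uu(\xi+L\Zhat^n)=\sum_{\alpha\in(\BQ/\BZ)^r}\mathfrak S_{\xi,L}(\alpha)\e(-\alpha\cdot\uu).
\]
For fixed $\uu$ this is additive in $E$, and so defines a measure on $\Zhat^n$. The same construction over $\BZ_p$ gives measures $\m^\FF_{\uu,p}$ on $\BZ_p^n$. By the Chinese remainder theorem the series above is an Euler product, so that $\m^\FF_\uu=\prod_p\m^\FF_{\uu,p}$. Lemma \ref{le:decay} with $L=1$ gives
\begin{equation}\label{eq:mass}
\m^\FF_{\uu,p}(\BZ_p^n)=1+O\Big(\sum_{j\geqslant1}p^{jr}p^{-j(r+3)}\Big)=1+O(p^{-3}),
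\end{equation}
uniformly in $\uu$ and $p$. For the empty system we let $J_\FF=\int\omega$ and take the Haar measures.

Since all these densities are continuous, integrating out some coordinates of $\yy$ or $\uu$ gives the density of the corresponding subsystem at \emph{every} point. We shall use this repeatedly.

\begin{corollary}\label{co:local}
Let $\CG$ be a family in general position. Let $\CT\subset\CG$ have at most two elements, and put $\FF=(\hh,\CT)$. For distinct $g,g'\in\CG\smallsetminus\CT$ we have, uniformly in $\uu$ and $p$,
\[
\m^\FF_{\uu,p}(\{p\mid g\})=p^{-1}+O(p^{-4}),\qquad \m^\FF_{\uu,p}(\{p\mid g,\ p\mid g'\})=O(p^{-2}).
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:mass} to the systems $(\FF,g)$ and $(\FF,g,g')$, and integrate the additional coordinates over $p\BZ_p$.
\end{proof}

\subsection{Effective equidistribution with error terms}\label{se:count}

\begin{proposition}\label{prop:fibre}
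There is $\delta_0\in(0,1/2)$, depending only on $d$ and $s$, such that
\[
\sum_{\substack{\xx\equiv\xi\bmod L\\ \FF(\xx)=\uu}}\omega(\xx/T)
=T^{n-D_\FF}J_\FF\Big(\frac{u_1}{T^{e_1}},\dots,\frac{u_r}{T^{e_r}}\Big)\m^\FF_\uu(\xi+L\Zhat^n)+O(T^{n-D_\FF-\delta_0}),
\]
uniformly for $L\leqslant T^{\delta_0}$, $\xi\in\BZ^n$ and $\uu\in\BZ^r$. This also holds for the empty system.
\end{proposition}

\begin{proof}
For the empty system this is Poisson summation. Otherwise the left-hand side equals $\int\Sigma(\alpha)\e(-\alpha\cdot\uu)\,d\alpha$. Let $\theta$ be the largest power of $1/2$ not exceeding $1/(2r+5)$. Put $\Delta=T^\theta$, and assume that $L\leqslant\Delta^{c/(r+1)}$.

Let $\theta'$ run through $\theta,2\theta,4\theta,\dots,1/2$. By Lemma \ref{le:minor} and \eqref{eq:Abounds}, the integral of $|\Sigma|$ over $\mathfrak M(T^{2\theta'})\smallsetminus\mathfrak M(T^{\theta'})$ is
\[
\ll T^{n-A\theta'}T^{2(r+1)\theta'-D_\FF}\leqslant T^{n-D_\FF-\theta}.
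\]
Outside $\mathfrak M(T)$ we have $\Sigma\ll T^{n-A}\leqslant T^{n-D_\FF-1}$.

The set $\mathfrak M(\Delta)$ is contained in the union of the boxes $\alpha=\alpha_0+(\gamma_iT^{-e_i})_i$, where $\alpha_0\in(\BQ/\BZ)^r$ has order $q\leqslant\Delta$ and $|\gamma|\leqslant\Delta$. For large $T$ these boxes are disjoint, and their total measure is $O(\Delta^{2r+1}T^{-D_\FF})$. On such a box we split the sum into classes modulo $qL$, compare each part with an integral, and discard the lower order terms of $\FF$ in that integral. This gives
\[
\Sigma(\alpha)=T^n\mathfrak S_{\xi,L}(\alpha_0)\mathfrak I(\gamma)+O(T^{n-1}qL\Delta).
\]
The error contributes $O(T^{n-D_\FF-1}\Delta^{2r+4})=O(T^{n-D_\FF-\theta})$ in total.

It remains to complete the sum over $\alpha_0$ and the integral over $\gamma$. By Lemma \ref{le:decay}, the terms with $q>\Delta$ contribute $O(\Delta^{-2})$ to $\sum|\mathfrak S_{\xi,L}(\alpha_0)|$, and the range $|\gamma|>\Delta$ contributes $O(\Delta^{-3})$ to $\int|\mathfrak I|$. The whole integral is $O(1)$. The whole sum is $O(\Delta)$, by the trivial bound for $q<L^{1/c}$ and Lemma \ref{le:decay} for larger $q$. So completing costs $O(T^{n-D_\FF}\Delta^{-2})$. We may take for $\delta_0$ the least value of $c\theta/(r+1)$ over $1\leqslant r\leqslant s+4$.
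\end{proof}

\section{The Schinzel property for almost all systems}\label{se:almostall}

Throughout this section we admit Theorem \ref{thm:block}. In \S\ref{se:generalthm} we deduce a statement for all varieties satisfying Hypothesis \ref{hyp}. In \S\ref{se:special} we specialise it to affine spaces and affine quadrics.

\subsection{Affine complete intersections}\label{se:generalthm}
For $1\leqslant i\leqslant k$, fix a degree $d_i$ with $1\leqslant d_i\leqslant d$. Fix also a set of monomials of degree at most $d_i$ which contains $x_1^{d_i},\dots,x_n^{d_i}$. Let $\mathcal V_i$ be the $\BZ$-span of these monomials, and let $\mathcal V_i(H)$ be the set of its elements of height at most $H$.

\begin{theorem}\label{thm:general}
Assume Hypothesis \ref{hyp}. Let $B$ be a neighbourhood, and let $K$ be as in Theorem \ref{thm:block}. The proportion of tuples in $\mathcal V_1(H)\times\dots\times\mathcal V_k(H)$ that are admissible off $S$ but lack the Schinzel property in $B$ is $O(H^{-1/K^k})$.
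\end{theorem}

We first check that the assumptions of Theorem \ref{thm:block} are easy to meet.

\begin{lemma}\label{le:generic}
Choose $g_{ij}\in\mathcal V_i(H)$, for $1\leqslant i\leqslant k$ and $1\leqslant j\leqslant K$, uniformly and independently. The family $(g_{ij})$ is in general position with probability $1-O(H^{-1})$.
\end{lemma}

\begin{proof}
Let $\FF$ be a system of $r\leqslant s+3$ complex polynomials with $\rk\FF\geqslant\sigma_0$. We claim that $\rk(\FF,g)\geqslant\sigma_0$ for a general element $g$ of $\mathcal V:=\mathcal V_i\otimes\BC$. Put $e=d_i$. For $e=1$ the claim is clear, since $n>r$.

Let $e\geqslant2$, and let $g_e$ be the part of degree $e$ of $g$. Consider the pairs $(\xx,g)$ for which $\nabla g_e(\xx)$ lies in the span of the vectors $\nabla F_j^\natural(\xx)$ with $\deg F_j=e$. Suppose that $\xx$ has exactly $t$ non-zero coordinates. The linear map $g\mapsto\nabla g_e(\xx)$ then has rank at least $t$, because $\mathcal V$ contains the diagonal forms. So the condition on $g$ has codimension at least $t-r$. Such points $\xx$ form a set of dimension $t$. Hence the set of pairs has dimension at most $\dim\mathcal V+r$. For general $g$, it follows that $V_e(\FF,g)$ is contained in the union of $V_e(\FF)$ and a set of dimension at most $r$. Since $n-r\geqslant\sigma_0$, the claim is proved.

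Now fix at most four indices $(i,j)$. Consider the condition that the corresponding polynomials have degrees exactly $d_i$ and, together with $\hh$, have rank at least $\sigma_0$. It is Zariski open, by semicontinuity of the dimension of the cones $V_e$. It is non-empty, by repeated use of the claim. So it can fail only on the zero set of a non-zero polynomial in the coefficients, and this has probability $O(H^{-1})$.
\end{proof}

\begin{lemma}\label{le:largep}
For each $N\geqslant1$ there is $p_0=p_0(\CX,d,N)$ with the following property. Let $p>p_0$, and let $g_1,\dots,g_N$ be integer polynomials of degree at most $d$, none of which vanishes identically on $\CX(\BF_p)$. Then they are simultaneously units at some point of $\CX(\BZ_p)$.
\end{lemma}

\begin{proof}
For large $p$ the fibre $\CX_{\BF_p}$ is smooth and geometrically integral of dimension $n-s$. By the Lang--Weil estimates it has at least $p^{n-s}/2$ rational points, and each $g_j$ vanishes at $O_{\CX,d}(p^{n-s-1})$ of them. Any remaining point lifts by Hensel's lemma.
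\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $p_0=p_0(\CX,d,kK)$. Call a tuple \emph{exceptional} if it is admissible off $S$ and lacks the Schinzel property in $B$. For each exceptional tuple and each $p\leqslant p_0$ outside $S$, choose a point of $\CX(\BZ_p)$ at which its members are units. Sort the tuples according to the reductions of these points modulo $p$. This gives $O(1)$ classes. Let $\mathcal E$ be one of them, and let $\rho$ be its density in $\prod_i\mathcal V_i(H)$.

Choose $(g_{ij})$ at random as in Lemma \ref{le:generic}. Applying Jensen's inequality for $t\mapsto t^K$ to each of the $k$ coordinates in turn, we get
\begin{equation}\label{eq:box}
\BE\prod_{j_1,\dots,j_k=1}^K\mathbf 1_{\mathcal E}(g_{1j_1},\dots,g_{kj_k})\geqslant\rho^{K^k}.
\end{equation}
Suppose that the product in \eqref{eq:box} equals $1$. Then each $g_{ij}$ occurs in a tuple of $\mathcal E$. The whole family $(g_{ij})$ is therefore admissible off $S$: for $p\leqslant p_0$ by the definition of $\mathcal E$, and for $p>p_0$ by Lemma \ref{le:largep}. By Theorem \ref{thm:block}, this family cannot be in general position. Lemma \ref{le:generic} now gives $\rho^{K^k}\ll H^{-1}$.
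\end{proof}

\subsection{Affine spaces and affine quadrics}\label{se:special}

\begin{proof}[Proof of Theorems \ref{thm:affine} and \ref{thm:quadric}]
For affine space we take $s=0$. For the quadric we take $s=1$ and $h_1=Q-m$, so that $\rk\hh=n$. In both cases Hypothesis \ref{hyp} follows from $n\geqslant n_0(d)$. The form $Q$ has a non-singular real zero, so $S=\varnothing$ and $B_\infty=\BR^n$ define a neighbourhood. We apply Theorem \ref{thm:general} with each $\mathcal V_i$ consisting of all polynomials of degree at most $d$.

It remains to see that the admissible tuples have positive lower density. The scheme $\CX$ has two distinct integral points $\xx,\xx'$; for the quadric this follows from strong approximation. Let $p_1\geqslant p_0(\CX,d,k)$ be such that $\xx\not\equiv\xx'\bmod p$ for all $p>p_1$. By Lemma \ref{le:largep}, the tuple $\ff$ is admissible provided that $f_i\equiv1\bmod p$ for all $p\leqslant p_1$, and that no $p>p_1$ divides both $f_i(\xx)$ and $f_i(\xx')$, for each $i$. For $p>p_1$ this excludes a linear subspace of codimension two in the coefficients of each $f_i$. By Ekedahl's sieve \cite{Ekedahl}, such tuples have positive density.
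\end{proof}

\section{The block sieve}\label{se:sieve}

We now prove Theorem \ref{thm:block}. In \S\ref{se:cutoff} we choose the cut-off function, and with it the integer $K$. In \S\ref{se:divisor} we compute mean values of divisor sums for a general product measure. In \S\ref{se:moments} we combine this with Proposition \ref{prop:fibre} to evaluate sums containing up to two primality conditions. The proof is completed in \S\ref{se:conclusion}.

With $\delta_0$ as in Proposition \ref{prop:fibre}, we put
\begin{equation}\label{eq:eta}
\eta:=\frac{\delta_0}{8k(n+1)},\qquad R:=T^\eta.
\end{equation}
It is important that $\eta$ does not depend on the size of the blocks.

\subsection{The cut-off function}\label{se:cutoff}
For a non-zero real function $\psi\in C_c^\infty((0,\infty))$, let $|\psi|$ denote the largest point of its support. A function $\Psi$ on $[0,\infty)^K$ is \emph{elementary} if it is a finite sum of products $\psi_1(t_1)\cdots\psi_K(t_K)$ of such functions, each product satisfying $\sum_j|\psi_j|\leqslant2$. For $\mathcal J\subset\{1,\dots,K\}$ put
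\[
I_{\mathcal J}(\Psi):=\int\Big(\int\Psi(\mathbf t)\prod_{j\in\mathcal J}dt_j\Big)^2\prod_{j\notin\mathcal J}dt_j,\qquad I(\Psi):=I_\varnothing(\Psi)=\int\Psi^2.
\]
The following construction is that of \cite[\S7]{Maynard} and \cite[\S4]{BFM}.

\begin{lemma}\label{le:cutoff}
Given $0<\varepsilon_0<1$ and $\kappa_0>0$, there exist $K\geqslant4$, $\kappa\geqslant\kappa_0$ and an elementary $\Psi$ with $I(\Psi)>0$ such that, for all $j\neq j'$,
\[
\frac{I_{\{j\}}(\Psi)}{I(\Psi)}>(1-\varepsilon_0)\frac\kappa K,\qquad
\frac{I_{\{j,j'\}}(\Psi)}{I(\Psi)}<(1+\varepsilon_0)\frac{\kappa^2}{K^2}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\max(2,4\kappa_0)$, and define $t_0$ by $1+\Lambda t_0=\exp(\Lambda/2)$. Let $\varrho(t)=(1+\Lambda t)^{-1}$ on $[0,t_0]$ and $\varrho=0$ elsewhere. Then
\[
m_1:=\int\varrho=\frac12,\qquad m_2:=\int\varrho^2=\frac{1-\exp(-\Lambda/2)}{\Lambda},\qquad
\int t\varrho(t)^2\,dt\leqslant\frac1{2\Lambda}<m_2.
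\]
Put $\kappa=m_1^2/m_2\geqslant\Lambda/4$, and consider
\[
\Psi_0(\mathbf t)=\mathbf 1_{t_1+\dots+t_K\leqslant1}\prod_{j=1}^K\varrho(Kt_j).
\]
Dropping the indicator function gives $I_{\mathcal J}(\Psi_0)\leqslant(m_2/K)^K(\kappa/K)^{\#\mathcal J}$. The indicator equals $1$ on the support of the product whenever $\sum_{j\notin\mathcal J}Kt_j\leqslant K-t_0\#\mathcal J$. The probability density $\varrho^2/m_2$ has mean less than $1$. So, by the law of large numbers, the upper bound is an asymptotic equality as $K\to\infty$, for $\#\mathcal J\leqslant2$. Thus $\Psi_0$ satisfies the required inequalities for some large $K$.

For this $K$, the functionals $I_{\mathcal J}$ are continuous on $L^2([0,2]^K)$. Moreover $\Psi_0$ is an $L^2$-limit of sums of smooth products supported in small cubes meeting the simplex $\sum t_j\leqslant1$, and such sums are elementary. A close enough approximation has the required properties.
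\end{proof}

We choose $\varepsilon_0$ small and $\kappa_0$ large, so that
\begin{equation}\label{eq:choice}
\Big(\frac{1+\varepsilon_0}{(1-\varepsilon_0)^2}+\frac{d}{(1-\varepsilon_0)\eta\kappa_0}\Big)^{-1}\geqslant1-\frac1{2k}.
\end{equation}
We then fix $K$, $\kappa$ and $\Psi$ by Lemma \ref{le:cutoff}. They depend only on $k,n,d,s$.

\subsection{Mean values of divisor sums}\label{se:divisor}
Let $w\geqslant2$, and let $W$ be a positive integer whose prime factors are exactly the primes $p\leqslant w$. Put
\[
\beta:=\frac{\varphi(W)}{W}\log R,\qquad
\lambda_\psi(u):=\sum_{\substack{\ell\mid u\\ (\ell,W)=1}}\mu(\ell)\int_{\log\ell/\log R}^\infty\psi(t)\,dt.
\]
Only divisors $\ell\leqslant R^{|\psi|}$ contribute. From now on, the constant in $O(1/w)$ is independent of $w$ and $W$, while $o(1)$ refers to $T\to\infty$ with $w$ and $W$ fixed. The next lemma is the computation of \cite[Lemma 4.1]{Polymath}, carried out for a general product measure.

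\begin{lemma}\label{le:selberg}
Let $\CG'$ be a finite set of integer polynomials, and fix $\psi_g,\tilde\psi_g\in C_c^\infty((0,\infty))$ for $g\in\CG'$. For each $p>w$ let $\BP_p$ be a probability measure on $\BZ_p^n$ such that, for distinct $g,g'\in\CG'$,
\begin{equation}\label{eq:sievehyp}
|\BP_p(p\mid g)-p^{-1}|\leqslant Cp^{-2},\qquad \BP_p(p\mid g,\ p\mid g')\leqslant Cp^{-2}.
\end{equation}
Then, with respect to $\prod_{p>w}\BP_p$,
\[
\BE\prod_{g\in\CG'}\lambda_{\psi_g}(g(\xx))\lambda_{\tilde\psi_g}(g(\xx))
=\beta^{-\#\CG'}\Big(\prod_{g\in\CG'}\int\psi_g\tilde\psi_g+O(1/w)+o(1)\Big).
\]
The error terms depend on the measures only through $C$.
\end{lemma}

\begin{proof}
Extend $t\mapsto\int_t^\infty\psi_g$ from $[0,\infty)$ to a function in $C_c^\infty(\BR)$. By Fourier inversion there is a Schwartz function $\phi_g$ with
\begin{equation}\label{eq:fourier}
\int_t^\infty\psi_g=\int_\BR\phi_g(\tau)\exp(-t(1+i\tau))\,d\tau\qquad(t\geqslant0).
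\end{equation}
Define $\tilde\phi_g$ likewise, and write $z_g=(1+i\tau_g)/\log R$ and $\tilde z_g=(1+i\tilde\tau_g)/\log R$. The expectation equals
\[
\int\prod_{p>w}E_p\prod_g\phi_g(\tau_g)\tilde\phi_g(\tilde\tau_g)\,d\tau_g\,d\tilde\tau_g,
\qquad
E_p:=\int\prod_{g:\,p\mid g(\xx)}(1-p^{-z_g})(1-p^{-\tilde z_g})\,d\BP_p(\xx).
\]
The interchange of sum and integral is justified because the multiple Dirichlet series is dominated by $\prod_p(1+O(p^{-1-1/\log R}))\ll(\log R)^{O(1)}$. The same bound, with the rapid decay of $\phi_g$ and $\tilde\phi_g$, allows us to restrict to $|\tau_g|,|\tilde\tau_g|\leqslant\sqrt{\log R}$.

By \eqref{eq:sievehyp},
\begin{align*}
E_p&=1-\sum_g\big(p^{-1-z_g}+p^{-1-\tilde z_g}-p^{-1-z_g-\tilde z_g}\big)+O(p^{-2})\\
&=(1+O(p^{-2}))\prod_g\frac{(1-p^{-1-z_g})(1-p^{-1-\tilde z_g})}{1-p^{-1-z_g-\tilde z_g}}.
\end{align*}
As $z\to0$ with $\Re z>0$, the pole of the zeta function gives $\prod_{p>w}(1-p^{-1-z})\sim zW/\varphi(W)$. In the restricted range we thus have
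\[
\prod_{p>w}E_p=(1+O(1/w)+o(1))\,\beta^{-\#\CG'}\prod_g\frac{(1+i\tau_g)(1+i\tilde\tau_g)}{2+i\tau_g+i\tilde\tau_g}.
\]
We extend the integrals back to $\BR$. Differentiating \eqref{eq:fourier} and its analogue for $\tilde\psi_g$, multiplying them and integrating over $t\geqslant0$, we find
\[
\iint\frac{(1+i\tau)(1+i\tilde\tau)}{2+i\tau+i\tilde\tau}\phi_g(\tau)\tilde\phi_g(\tilde\tau)\,d\tau\,d\tilde\tau=\int\psi_g\tilde\psi_g.
\]
This proves the lemma.
\end{proof}

\subsection{Sifting on the fibres above primes}\label{se:moments}
Let $B$ and $\CA_i=\{g_{i1},\dots,g_{iK}\}$ be as in Theorem \ref{thm:block}, and put $\CG=\bigcup_i\CA_i$. Let $U\subset X$ be a dense open subset. Choose $\omega$ supported in $B_\infty$ and positive at a non-singular zero of $\hh^\natural$.

By admissibility, no $g\in\CG$ vanishes identically on $X$. Since $X$ is smooth and geometrically integral, every non-empty open subset of $\CX(\BZ_p)$ is Zariski dense. We may therefore choose, for each prime $p$, a point $\xi_p\in\CX(\BZ_p)\cap U(\BQ_p)$ such that
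\begin{itemize}
\item for $p\in S$, we have $\xi_p\in B_p$ and $g(\xi_p)\neq0$ for all $g\in\CG$;
\item for $p\notin S$, we have $g(\xi_p)\in\BZ_p^\times$ for all $g\in\CG$.
\end{itemize}
Put $c_g:=\prod_{p\in S}p^{v_p(g(\xi_p))}$. Let $w\geqslant2$ exceed all primes of $S$. Let $W$ be a sufficiently high power of $\prod_{p\leqslant w}p$, and let $\xi\in\BZ^n$ be congruent to $(\xi_p)_{p\leqslant w}$ modulo $W$. Define
\[
\mathcal N:=\{\xx\in\CX(\BZ):\xx\equiv\xi\bmod W\}.
\]
If the power is high enough, every $\xx\in\mathcal N$ lies in $U$ and in $B_p$ for $p\in S$, and
\begin{equation}\label{eq:units}
g(\xi+W\BZ_W^n)\subset c_g\BZ_W^\times\qquad(g\in\CG).
\end{equation}
Put
\[
M:=T^{n-D}J_\hh(\mathbf 0)\prod_{p\leqslant w}\m^\hh_{\mathbf 0,p}(\xi+W\BZ_p^n).
\]
The map $\hh^\natural$ is a submersion at a real zero where $\omega>0$, and $\hh$ is a submersion at each $\xi_p$. Hence all these densities are positive, and $M$ is a positive constant times $T^{n-D}$.

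For $\xx\in\mathcal N$, let $Z_g(\xx)=1$ if $|g(\xx)|/c_g$ is a prime larger than $T^{1/2}$, and $Z_g(\xx)=0$ otherwise. For large $T$, the equality $Z_g(\xx)=1$ implies that $g(\xx)$ is a prime element of $\BZ_S$.

\begin{proposition}\label{prop:moments}
Let $\CT\subset\CG$ have at most two elements. For $g\in\CG\smallsetminus\CT$ fix $\psi_g,\tilde\psi_g$ with $\sum_g(|\psi_g|+|\tilde\psi_g|)\leqslant4k$. If $w$ is large enough, then
\begin{multline*}
\sum_{\xx\in\mathcal N}\omega(\xx/T)\prod_{g\in\CT}Z_g(\xx)\prod_{g\notin\CT}\lambda_{\psi_g}(g(\xx))\lambda_{\tilde\psi_g}(g(\xx))\\
=M\beta^{-kK}\prod_{g\in\CT}\frac{\eta}{\deg g}\,\Big(\prod_{g\notin\CT}\int\psi_g\tilde\psi_g+O(1/w)+o(1)\Big).
\end{multline*}
\end{proposition}

\begin{proof}
\textbf{Step I: one fibre.}
Let $\FF=(\hh,\CT)$. Fix integers $\uu=(u_g)_{g\in\CT}$, and consider the sum
\[
\mathcal S(\uu):=\sum_{\substack{\xx\equiv\xi\bmod W\\ \FF(\xx)=(\mathbf 0,\uu)}}\omega(\xx/T)\prod_{g\notin\CT}\lambda_{\psi_g}(g(\xx))\lambda_{\tilde\psi_g}(g(\xx)).
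\]
Expanding the divisor sums gives at most $R^{4k}$ terms, with bounded coefficients. In each term, $\xx$ is restricted to a union of at most $L^n$ classes modulo some $L\leqslant WR^{4k}$. By \eqref{eq:eta} we have $R^{4k(n+1)}=T^{\delta_0/2}$. So Proposition \ref{prop:fibre} applies for large $T$, and the total error is $O_W(T^{n-D_\FF-\delta_0/2})$.

In the main term, the product of divisor sums is integrated against $\m^\FF_{(\mathbf 0,\uu)}$ over $\xi+W\Zhat^n$. The primes $p\leqslant w$ contribute the factor
\[
\Theta(\uu):=\prod_{p\leqslant w}\m^\FF_{(\mathbf 0,\uu),p}(\xi+W\BZ_p^n).
\]
For $p>w$ we normalise $\m^\FF_{(\mathbf 0,\uu),p}$ to be a probability measure. By \eqref{eq:mass}, this is possible for large $w$ and changes the product by a factor $1+O(1/w)$. By Corollary \ref{co:local}, the normalised measures satisfy \eqref{eq:sievehyp} for $\CG'=\CG\smallsetminus\CT$, with $C$ independent of $\uu$. Write $\uu_T=(u_gT^{-\deg g})_{g\in\CT}$. Lemma \ref{le:selberg} gives, uniformly in $\uu$,
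\begin{multline}\label{eq:onefibre}
\mathcal S(\uu)=T^{n-D_\FF}J_\FF(\mathbf 0,\uu_T)\,\Theta(\uu)\,\beta^{\#\CT-kK}
\Big(\prod_{g\notin\CT}\int\psi_g\tilde\psi_g+O(1/w)+o(1)\Big)\\
+O_W(T^{n-D_\FF-\delta_0/2}).
\end{multline}
If $\CT=\varnothing$, this is the assertion.

\textbf{Step II: summing over the fibres.}
We sum \eqref{eq:onefibre} over $u_g=\pm c_gp_g$, where the $p_g$ are primes larger than $T^{1/2}$. Both $\mathcal S(\uu)$ and $J_\FF(\mathbf 0,\uu_T)$ vanish unless $u_g\ll T^{\deg g}$ for all $g\in\CT$. So the last error term contributes $O_W(T^{n-D-\delta_0/2})$, which is $o(M\beta^{-kK})$.

Fix $g\in\CT$ and put $e=\deg g$. Consider the measure on $\BR\times\BZ_W$ which gives mass
\[
\frac{\varphi(W)}{W}\cdot\frac{e\log T}{T^e}
\]
to each point $(uT^{-e},u)$ with $u=\pm c_gp$ and $p>T^{1/2}$. By the prime number theorem in arithmetic progressions to fixed moduli, it converges to the restriction of Haar measure to $\BR\times c_g\BZ_W^\times$, when tested against continuous functions of compact support. Here we use that $c_g\BZ_W^\times$ has measure $\varphi(W)/(c_gW)$.

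The function $(\yy,\uu)\mapsto J_\FF(\mathbf 0,\yy)\Theta(\uu)$ on $\BR^\CT\times\BZ_W^\CT$ is continuous, non-negative and compactly supported. By \eqref{eq:units} it vanishes unless $u_g\in c_g\BZ_W^\times$ for all $g\in\CT$. Taking the product of the above measures over $g\in\CT$, we obtain
\begin{multline*}
T^{n-D_\FF}\sum_\uu J_\FF(\mathbf 0,\uu_T)\Theta(\uu)\\
=\prod_{g\in\CT}\frac{W}{\varphi(W)\deg g\log T}\cdot T^{n-D}\Big(\int_{\BR^\CT}J_\FF(\mathbf 0,\yy)\,d\yy\int_{\BZ_W^\CT}\Theta(\uu)\,d\uu+o(1)\Big).
\end{multline*}
As noted in \S\ref{se:measures}, the two integrals are the corresponding densities of the subsystem $\hh$ at $\mathbf 0$. So the right-hand side equals $(1+o(1))M\prod_{g\in\CT}\eta/(\beta\deg g)$. Together with \eqref{eq:onefibre}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:block}}\label{se:conclusion}
Suppose that no $\ff\in\CA_1\times\dots\times\CA_k$ has the Schinzel property in $B$. There are finitely many such tuples, and $X$ is irreducible. So there are a single dense open $U\subset X$ and a single $\varepsilon>0$ such that
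\begin{equation}\label{eq:contrary}
N_U(\ff,B;T)<T^{n-D-\varepsilon}
\end{equation}
for all these $\ff$ and all large $T$. We use this $U$ in \S\ref{se:moments}.

Write $\Psi(\mathbf t)=\sum_b\prod_j\psi_{bj}(t_j)$ as in the definition of an elementary function. For $\xx\in\mathcal N$ define the non-negative weight
\[
\nu(\xx):=\omega(\xx/T)\prod_{i=1}^k\Big(\sum_b\prod_{j=1}^K\lambda_{\psi_{bj}}(g_{ij}(\xx))\Big)^2.
\]
Since $R^2\leqslant T^{1/2}$, we have $\lambda_{\psi_{bj}}(g(\xx))=\int\psi_{bj}$ whenever $Z_g(\xx)=1$. We expand the squares and apply Proposition \ref{prop:moments} to each term. For every $i$ and every $\mathcal J\subset\{1,\dots,K\}$ with at most two elements, this gives
\begin{equation}\label{eq:threesums}
\sum_{\xx\in\mathcal N}\nu(\xx)\prod_{j\in\mathcal J}Z_{g_{ij}}(\xx)
=M\beta^{-kK}\Big(I(\Psi)^{k-1}I_{\mathcal J}(\Psi)\prod_{j\in\mathcal J}\frac\eta{\deg g_{ij}}+O(1/w)+o(1)\Big).
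\end{equation}

We now fix $w$ sufficiently large, and take $T$ large in terms of $W$. The case $\mathcal J=\varnothing$ of \eqref{eq:threesums} shows that
\begin{equation}\label{eq:total}
\sum_{\xx\in\mathcal N}\nu(\xx)\gg T^{n-D}(\log T)^{-kK}.
\end{equation}
Let $\BP$ be the probability measure on $\mathcal N$ proportional to $\nu$. Put
\[
Y_i:=\sum_{j=1}^KZ_{g_{ij}},\qquad y_i:=\frac{\eta\kappa}{K}\sum_{j=1}^K\frac1{\deg g_{ij}}\geqslant\frac{\eta\kappa_0}{d}.
\]
The inequalities of Lemma \ref{le:cutoff} are strict. Hence, for large $w$ and $T$, formula \eqref{eq:threesums} yields
\[
\BE Y_i\geqslant(1-\varepsilon_0)y_i,\qquad \BE\,Y_i(Y_i-1)\leqslant(1+\varepsilon_0)y_i^2.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:choice},
\[
\BP(Y_i>0)\geqslant\frac{(\BE Y_i)^2}{\BE Y_i^2}
=\Big(\frac{\BE\,Y_i(Y_i-1)}{(\BE Y_i)^2}+\frac1{\BE Y_i}\Big)^{-1}\geqslant1-\frac1{2k}.
\]
So $Y_1,\dots,Y_k$ are all positive with probability at least $1/2$.

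The values $g(\xx)$ are non-zero on $\mathcal N$ by \eqref{eq:units}, so the divisor bound gives $\nu(\xx)\ll T^{\varepsilon/4}$. In view of \eqref{eq:total}, there are $\gg T^{n-D-\varepsilon/2}$ points $\xx\in\mathcal N$ with $\omega(\xx/T)>0$ at which all the $Y_i$ are positive. Each such point has norm $O(T)$, lies in $U$ and in $B$, and is a prime point of at least one of the $K^k$ tuples in $\CA_1\times\dots\times\CA_k$. This contradicts \eqref{eq:contrary}.\qed

\section{Rational points on conic bundles}\label{se:conic}

In this section we prove Theorem \ref{thm:conic}. We recall the reciprocity argument of \cite{CTS} in \S\ref{se:reciprocity}. In \S\ref{se:conicproof} we show that its local assumptions hold for nearly all locally soluble tuples, using only finitely many neighbourhoods. Here $\CX=\BA^n_\BZ$, and $(\cdot,\cdot)_v$ is the Hilbert symbol.

\subsection{The reciprocity argument}\label{se:reciprocity}
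Let $S$ contain the primes dividing $2a$, and put $S_\infty=S\cup\{\infty\}$. A neighbourhood $B$ \emph{suits} a tuple of forms $\ff$ if, for all $i$ and all $v\in S_\infty$, the form $f_i$ has no zero on $B_v$, the symbol $(a,f_i(\xx))_v$ takes a constant value $\epsilon_{i,v}$ on $B_v$, and
\begin{equation}\label{eq:signs}
\prod_{i=1}^k\epsilon_{i,v}=1\quad(v\in S_\infty),\qquad\prod_{v\in S_\infty}\epsilon_{i,v}=1\quad(1\leqslant i\leqslant k).
\end{equation}

\begin{lemma}\label{le:reciprocity}
If $B$ suits $\ff$, and $\ff$ has the Schinzel property in $B$, then $Y_\ff(\BQ)$ is Zariski dense.
\end{lemma}

\begin{proof}
Let $\xx$ be a prime point in $B$, so that $f_i(\xx)\in p_i\BZ_S^\times$ with $p_i\notin S$. The symbol $(a,f_i(\xx))_v$ is trivial for $v\notin S_\infty\cup\{p_i\}$. By Hilbert's reciprocity law and the second condition in \eqref{eq:signs}, it is also trivial at $p_i$. With the first condition, this shows that $\prod_if_i(\xx)$ is everywhere locally a norm from $\BQ(\sqrt a)$. It is therefore a global norm. The conic above $\xx$ has a rational point, and hence infinitely many. Since the points $\xx$ are Zariski dense in $\BA^n$, the lemma follows.
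\end{proof}

\subsection{Proof of Theorem \ref{thm:conic}}\label{se:conicproof}
Let $p\nmid2a$ be inert in $\BQ(\sqrt a)$, so that $(a,u)_p=(-1)^{v_p(u)}$. We call $p$ \emph{flexible} for $\ff$ if the following two conditions hold:
\begin{itemize}
\item there is a point of $\BF_p^n$ at which no $f_i$ vanishes;
\item for each $i\geqslant2$ there is a point of $\BF_p^n$ at which $f_1$ and $f_i$ vanish with independent gradients, while the other forms do not vanish.
\end{itemize}
At a flexible prime we can choose a point of $\BZ_p^n$ with all symbols $(a,f_j)_p$ trivial. By Hensel's lemma, for any $i\geqslant2$ we can also choose a point at which exactly the symbols of $f_1$ and $f_i$ equal $-1$.

Outside a hypersurface in the space of coefficients, each $(f_1=f_i=0)\subset\BP^{n-1}$ is a smooth geometrically integral complete intersection on which no other $f_j$ vanishes identically. By the Lang--Weil estimate, an inert prime $p$ is therefore flexible for a proportion $1-O(1/p)$ of the tuples modulo $p$.

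Fix $\varepsilon>0$, and let $S$ be the set of primes up to a large number $w\geqslant\max(2|a|,kd)$. There are infinitely many inert primes. By the Chinese remainder theorem, the tuples with fewer than $k-1$ flexible primes in $S$ have density at most $\varepsilon$ once $w$ is large. If a tuple is not admissible off $S$, then some $f_i$ is zero modulo a prime $p>w$, because $p>kd$. Such tuples also have upper density at most $\varepsilon$ for large $w$. We fix $w$ accordingly.

Let $N$ be the total number of coefficients of $\ff$. As $\ff$ runs over the tuples of height at most $H$ and $H\to\infty$, the points $(\ff/H,\ff)$ become equidistributed in
\[
\mathcal K:=[-1,1]^N\times\prod_{p\in S}\BZ_p^N
\]
with its natural probability measure. The notions of flexible prime and suitable neighbourhood make sense for any $(\ff_v)\in\mathcal K$. Let $\mathcal O\subset\mathcal K$ be the set of $(\ff_v)$ which have at least $k-1$ flexible primes in $S$ and satisfy $Y_{\ff_v}(\BQ_v)\neq\varnothing$ for all $v\in S_\infty$. This set is open. Its boundary has measure zero, since local solubility is a semi-algebraic condition by the theorems of Tarski and Macintyre \cite{Macintyre}.

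Let $(\ff_v)\in\mathcal O$, with distinct flexible primes $p_2,\dots,p_k$. At these primes choose points with all symbols trivial. At the other places of $S_\infty$ choose points coming from $Y_{\ff_v}(\BQ_v)$. At a finite place we may take this point to be integral, since scaling it by $p^2$ does not change the symbols. The first condition in \eqref{eq:signs} now holds. Whenever the second fails for an index $i\geqslant2$, we change the point at $p_i$ so that $\epsilon_{1,p_i}=\epsilon_{i,p_i}=-1$. This preserves the first condition, and achieves the second for all $i\geqslant2$. The second then holds for $i=1$ too, as the product of all the $\epsilon_{i,v}$ is $1$. By continuity and homogeneity, a small neighbourhood $B$ of the chosen points suits every element of $\mathcal K$ close to $(\ff_v)$.

Consequently, there are finitely many neighbourhoods $B^{(1)},\dots,B^{(t)}$ and an open set $\mathcal O'\subset\mathcal O$ such that each element of $\mathcal O'$ is suited by some $B^{(j)}$, and the closed set $\overline{\mathcal O}\smallsetminus\mathcal O'$ has measure at most $\varepsilon$. We apply Theorem \ref{thm:general} to each $B^{(j)}$, with $\mathcal V_i$ the set of forms of degree $d$. By Lemma \ref{le:reciprocity}, the everywhere locally soluble tuples for which $Y_\ff(\BQ)$ is not Zariski dense have upper density at most $3\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows.\qed

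\end{document}
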